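\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\bb{\mathbf b}\def\cc{\mathbf c}\def\dd{\mathbf d}\def\ee{\mathbf e}
\def\ff{\mathbf f}\def\xx{\mathbf x}\def\yy{\mathbf y}
\def\ZZ{\mathbb Z}\def\PP{\mathbb P}\def\TT{\mathbb T}
\def\Acal{\mathcal A}\def\Fcal{\mathcal F}\def\Ucal{\mathcal U}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\low}{low}

\title{Compatibility degree via Poisson weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Gyoda used $f$-vectors to extend the classical compatibility degree to all skew-symmetrizable cluster algebras, and they established its duality, symmetry, embedding and compatibility properties. Their proof depends on scattering diagrams. We give a short proof based on the Laurent phenomenon and a compatible Poisson bracket. It needs no scattering diagrams, no positivity and no sign-coherence. The same method proves their exchangeability conjecture.
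\end{abstract}
\maketitle

\section{Introduction}

A \emph{cluster algebra} \cite{FZ02} has distinguished generators, the \emph{cluster variables}, which are grouped into \emph{clusters} related by \emph{mutations}. The subsets of clusters form a simplicial complex, the \emph{cluster complex}. In finite type, Fomin and Zelevinsky described this complex by a function on pairs of almost positive roots, the \emph{classical compatibility degree} \cite{FZ03a,FZ03b}.

Cao and Li \cite{CL20} extended this function to arbitrary skew-symmetrizable cluster algebras by means of $d$-vectors. Fu and Gyoda \cite{FG24} obtained a better behaved extension from $f$-vectors. For cluster variables $x=x_{i;t}$ and $z=x_{j;t'}$, their \emph{compatibility degree} is
\[
(x\parallel z)=f^{\,t}_{ij;t'},
\]
the degree in $y_i$ of the $F$-polynomial of $z$ with respect to the seed at $t$. The purpose of this paper is to give an elementary proof of their main result \cite[Theorems 3.3, 4.10, 4.18 and Proposition 4.14]{FG24}, which reads as follows.

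\begin{theorem}[Fu--Gyoda]\label{main}
Let $\Acal(B)$ be a cluster algebra with coefficients in any semifield, and let $S=\operatorname{diag}(s_1,\dots,s_n)$ be a skew-symmetrizer of $B$. Let $x=x_{i;t}$ and $z=x_{j;t'}$.
\begin{itemize}
\item[(1)] The number $(x\parallel z)$ depends only on $x$ and $z$, not on the labels $(i,t)$ and $(j,t')$.
\item[(2)] \emph{Symmetry.} We have $s_i\,(x\parallel z)=s_j\,(z\parallel x)$.
\item[(3)] \emph{Duality.} We have $(x\parallel z)=(z^\vee\parallel x^\vee)$, where $x^\vee$ and $z^\vee$ are the cluster variables of $\Acal(-B^\top)$ labeled by $(i,t)$ and $(j,t')$.
\item[(4)] \emph{Embedding.} For a principal submatrix $B_J$ of $B$, the compatibility degree of $\Acal(B_J)$ is the restriction of that of $\Acal(B)$.
\item[(5)] \emph{Compatibility.} A set $X$ of cluster variables is contained in a cluster if and only if $(u\parallel v)=0$ for all $u,v\in X$.
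\item[(6)] The $j$th column of the matrix $(f^{\,t}_{kl;t'})_{k,l}$ vanishes if and only if $z\in\xx_t$. Its $i$th row vanishes if and only if $x\in\xx_{t'}$.
\item[(7)] For the cluster algebra of a finite root system, $(x\parallel z)$ is the classical compatibility degree.
\end{itemize}
\end{theorem}

Two distinct cluster variables $x,z$ are \emph{exchangeable} if $X\cup\{x\}$ and $X\cup\{z\}$ are clusters for some set $X$. Our method also gives the \emph{exchangeability property}.

\begin{theorem}\label{exchange}
In any skew-symmetrizable cluster algebra, two cluster variables $x$ and $z$ are exchangeable if and only if $(x\parallel z)=(z\parallel x)=1$.
\end{theorem}

The ``if'' part is \cite[Conjecture 4.23]{FG24}. Fu and Gyoda verified it in finite type and in rank $2$. By categorification, they also verified it for acyclic skew-symmetric matrices, weighted projective lines and marked surfaces. We have not found the general case in the literature.

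The proof of Theorem \ref{main} in \cite{FG24} uses the enough $g$-pairs property of Cao and Li \cite{CL20}, together with its consequences for $d$-vectors, exchange graphs and pairwise compatible sets. These rest on scattering diagrams \cite{GHKK18,Mul16}. That proof also uses sign-coherence, the $F$-matrix identities of \cite{FjG19}, and the finite type results of \cite{CP15,Gyo21}. Later, Cao \cite{Cao23} used compatible Poisson brackets to extend the degree to the $F$-invariant of cluster monomials; see also \cite{CFM26}. This explains the symmetry property conceptually, but it takes positivity and sign-coherence as input.

None of these results is used here. We quote only the Laurent phenomenon, the basic formulas of \cite{FZ07}, and, for (7), the description of finite type in \cite{FZ03a,FZ03b}. The derivation $\{\log x,-\}$ gives a grading, and $s_i(x\parallel z)$ is the difference between the highest and the lowest weight of $z$. One induction (Theorem \ref{reduction}) shows that the lowest components of the variables of any cluster are Laurent monomials in a single cluster containing $x$. Its key step is that a nonnegative integer combination of nonzero nonnegative integer vectors can be a unit vector only in the trivial way. The symmetry, compatibility and exchangeability properties all follow from this theorem.

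Several ideas are due to others. The link between the degree and Poisson brackets is Cao's \cite{Cao23}. Taking the lowest component is a form of Qin's freezing operator, which is known to preserve localized cluster monomials \cite{Qin24}. The statement of Theorem \ref{reduction} is a variant of that result, of the enough $g$-pairs property, and of the Bongartz completion of \cite{CGY23}. What we contribute is its direct proof. The proof of Theorem \ref{exchange} is modeled on the use of exchange triangles in \cite{BMRRT06} and \cite[Section 5]{FG24}. Sakamoto \cite{Sak26} has proved an analogous criterion in certain monoidal categories.

Section 2 collects the facts that we need. Section 3 compares weights with $f$-vectors and proves Theorem \ref{reduction}. Theorem \ref{main} is proved in Section 4, and Theorem \ref{exchange} in Section 5.

\section{Preliminaries}

\subsection{Cluster algebras}
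Our conventions are those of \cite{FZ07}. We write $[b]_+=\max(b,0)$, and we apply $[\,\cdot\,]_+$ and $\max$ to vectors entrywise. Fix an $n\times n$ integer matrix $B$ and a positive integer diagonal matrix $S$ such that $SB$ is skew-symmetric.

A cluster pattern with coefficients in a semifield $\PP$ assigns a seed $(\xx_t,\yy_t,B_t)$ to each vertex $t$ of the $n$-regular tree $\TT_n$, with $B_{t_0}=B$. Every $SB_t$ is skew-symmetric. We write $\mu_kt$ for the neighbor of $t$ along the edge labeled $k$. A \emph{$J$-path} is a path whose labels all lie in $J$.

\begin{theorem}[Laurent phenomenon, {\cite[Theorem 3.1]{FZ02}}]\label{laurent}
For every $t$, each cluster variable is a Laurent polynomial in $\xx_t$ with coefficients in $\ZZ\PP$.
\end{theorem}

\subsection{$F$-polynomials, $c$-vectors, $d$-vectors and $f$-vectors}
Take principal coefficients $y_1,\dots,y_n$ at $t$, expand $x_{j;t'}$ in $\xx_t$, and set every $x_{i;t}$ equal to $1$. The result is the \emph{$F$-polynomial} $F^{\,t}_{j;t'}$. Its degrees $f^{\,t}_{ij;t'}$ in the variables $y_i$ form the \emph{$f$-vector}.

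\begin{proposition}[{\cite[Propositions 3.6, 5.2 and Corollary 6.3]{FZ07}}]\label{separation}
The polynomial $F=F^{\,t}_{j;t'}\in\ZZ[y_1,\dots,y_n]$ has a subtraction-free expression and is not divisible by any $y_i$. There is a vector $g\in\ZZ^n$ such that, for every choice of coefficients,
\[
x_{j;t'}=\xx_t^{\,g}\,\frac{F(\hat y_{1;t},\dots,\hat y_{n;t})}{F|_\PP(y_{1;t},\dots,y_{n;t})},
\qquad \hat y_{k;t}=y_{k;t}\prod_{i=1}^n x_{i;t}^{b_{ik;t}}.
\]
\end{proposition}

The $c$-, $d$- and $f$-vectors with respect to a given root start from $\cc_j=\ee_j$, $\dd_j=-\ee_j$ and $\ff_j=\mathbf 0$. Here $-\dd_j$ lists the lowest exponents in the Laurent expansion. Mutation in direction $k$, at a seed with exchange matrix $(b_{ij})$, acts by
\begin{align}
\cc_k'&=-\cc_k,\qquad \cc_j'=\cc_j+[b_{kj}]_+[\cc_k]_+-[-b_{kj}]_+[-\cc_k]_+\quad(j\ne k),\label{crec}\\
\dd_k'&=-\dd_k+\max\Bigl(\sum_i[b_{ik}]_+\dd_i,\ \sum_i[-b_{ik}]_+\dd_i\Bigr),\label{drec}\\
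\ff_k'&=-\ff_k+\max\Bigl([\cc_k]_++\sum_i[b_{ik}]_+\ff_i,\ [-\cc_k]_++\sum_i[-b_{ik}]_+\ff_i\Bigr),\label{frec}
\end{align}
and fixes the other $d$- and $f$-vectors. The first rule is matrix mutation. The other two come from taking degrees in the exchange relations, which are subtraction-free; see \cite[Sections 5 and 7]{FZ07}.

The next lemma lets us choose the coefficients freely. It is known (cf.\ \cite{CL20}), but we give a proof that avoids positivity.

\begin{lemma}\label{coeff}
If $x_{j;t'}\in\ZZ\PP\cdot x_{i;t}$ for one choice of coefficients, then $x_{j;t'}=x_{i;t}$ for every choice.
\end{lemma}

\begin{proof}
The lowest exponents in the expansion in $\xx_t$ are governed by \eqref{drec}. The highest exponents obey the same recursion, with initial values $\ee_j$. Neither depends on the coefficients. Hence, with principal coefficients at $t$, we have $x_{j;t'}=Fx_{i;t}$, where $F=F^{\,t}_{j;t'}$. Theorem \ref{laurent}, applied to $x_{i;t}$ at $t'$, shows that $F$ is a unit of $\ZZ[y_1^{\pm1},\dots,y_n^{\pm1}]$. By Proposition \ref{separation}, we get $F=1$ and $g=\ee_i$, and the claim follows.
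\end{proof}

\subsection{Compatible Poisson brackets}
Consider a pattern of geometric type with ambient field $\Fcal$. We append the frozen variables to each cluster as $x_{n+1;t},\dots,x_{m;t}$. The term ``cluster variable'' always refers to an index $\le n$. For $a\in\ZZ^m$, we call $\xx_t^a=\prod_{i=1}^m x_{i;t}^{a_i}$ a \emph{monomial at $t$}; negative exponents are allowed. Let $\bb_{j;t}\in\ZZ^m$ be the $j$th column of the extended exchange matrix $\tilde B_t$. Then
\[
\hat y_{j;t}=\xx_t^{\bb_{j;t}},\qquad
x_{j;t}\,x_{j;\mu_jt}=E_{j;t}:=\xx_t^{[\bb_{j;t}]_+}+\xx_t^{[-\bb_{j;t}]_+},
\]
and $E_{j;t}$ does not involve $x_{j;t}$. Put $L_t=\ZZ[x_{1;t}^{\pm1},\dots,x_{m;t}^{\pm1}]$ and $\Ucal=\bigcap_tL_t$. By Theorem \ref{laurent}, all cluster variables lie in $\Ucal$.

\begin{definition}
A Poisson bracket on $\Fcal$ is \emph{compatible at $t$} if there is a skew-symmetric integer matrix $\Lambda_t$ such that
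\begin{equation}\label{compatible}
\{\xx_t^a,\xx_t^{a'}\}=(a^\top\Lambda_ta')\,\xx_t^{a+a'},\qquad
\Lambda_t\bb_{j;t}=s_j\ee_j\quad(1\le j\le n).
\end{equation}
A \emph{Poisson pattern} is a pattern of geometric type with a bracket that is compatible at every vertex.
\end{definition}

\begin{lemma}[\cite{GSV03,BZ05}]\label{poisson}
A bracket that is compatible at one vertex is compatible at every vertex.
\end{lemma}

\begin{proof}
The expression $\omega(u,v)=\{u,v\}/uv$ turns products into sums in each argument. Compatibility means that $\omega(x_i,x_l)\in\ZZ$ and $\omega(x_i,\hat y_j)=\delta_{ij}s_j$. Mutation in direction $k$ gives \cite[Proposition 3.9]{FZ07}
\[
x_k'=x_k^{-1}\xx^{[-\bb_k]_+}(1+\hat y_k),\qquad \hat y_k'=\hat y_k^{-1},\qquad
\hat y_j'=\hat y_j\hat y_k^{[b_{kj}]_+}(1+\hat y_k)^{-b_{kj}}\quad(j\ne k).
\]
For $i\neq k$ we have $\{x_i,\hat y_k\}=0$, so $\omega(x_i,x_k')\in\ZZ$ and $\omega(x_i,\hat y_j')=\delta_{ij}s_j$. Thus $\omega$ is constant on pairs of new monomials, and in particular $\omega(x_k',\hat y_j')$ is constant. The factors $1+\hat y_k$ contribute to it only an integer multiple of $\hat y_k/(1+\hat y_k)$, so they may be deleted. What remains is $s_k$ if $j=k$, and $s_j[-b_{jk}]_+-s_k[b_{kj}]_+=0$ otherwise.
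\end{proof}

We use three constructions of Poisson patterns.
\begin{itemize}
\item \emph{Principal coefficients.} Take $\tilde B_{t_0}=\left[\begin{smallmatrix}B\\ I_n\end{smallmatrix}\right]$ and $\Lambda_{t_0}=\left[\begin{smallmatrix}0&S\\-S&SB\end{smallmatrix}\right]$.
\item \emph{The opposite pattern.} Negate every $\tilde B_t$ and the bracket. The clusters do not change.
\item \emph{Freezing.} Declare some cluster variables of one seed frozen, and keep the bracket.
\end{itemize}
From now on we work in a Poisson pattern. Note that $\bb_{j;t}\neq0$ by \eqref{compatible}, so $E_{j;t}$ has two distinct terms and is not a unit of $L_t$.

\subsection{Laurent monomials}
The following is a graded form of the description of $L_t\cap L_{\mu_jt}$ in \cite[Section 4]{BFZ05}.

\begin{lemma}\label{pole}
Grade $L_t$ by giving integer degrees to its variables (all zero is allowed), and assume that $E_{j;t}$ is homogeneous. Let $v$ be a homogeneous component of some $u\in\Ucal$. Then, for $d>0$, the coefficient of $x_{j;t}^{-d}$ in $v$ is divisible by $E_{j;t}^d$. In particular, if $\pm v$ is a monomial, then its exponent of $x_{j;t}$ is nonnegative.
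\end{lemma}

\begin{proof}
Since $u\in L_{\mu_jt}$, we can write $u=\sum_{d\in\ZZ}q_d\,E_{j;t}^d\,x_{j;t}^{-d}$, where the $q_d$ are Laurent polynomials in the $x_{i;t}$ with $i\ne j$. Now take homogeneous components.
\end{proof}

The argument with units in the next proof is in the spirit of \cite{GLS13}.

\begin{lemma}\label{monomial}
If a cluster variable $z$ is a monomial at $r$, then $z\in\xx_r$.
\end{lemma}

\begin{proof}
Let $z=x_{j;t}$. By Lemma \ref{pole}, $z$ is a frozen Laurent monomial times a product of cluster variables from $\xx_r$. These factors lie in $L_t$ and divide the unit $z$, so they are monomials at $t$ up to sign. By Lemma \ref{pole} again, their exponents at the indices $\le n$ are nonnegative. Hence one of the factors lies in $\ZZ\PP\cdot x_{j;t}$, and it equals $z$ by Lemma \ref{coeff}.
\end{proof}

\section{Weights versus $f$-vectors}

For a cluster variable $x$, consider the derivation $D_x=x^{-1}\{x,-\}$ of $\Fcal$. We say that $u$ is \emph{$x$-homogeneous of weight $\lambda\in\ZZ$} if $D_xu=\lambda u$. These eigenspaces span a graded subring of $\Fcal$, which is defined without reference to a seed. If $x=x_{k;t}$, then $\xx_t^a$ has weight $\ee_k^\top\Lambda_ta$. So this graded ring contains $L_t$, and hence $\Ucal$.

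For a nonzero element $u$ of this ring, the \emph{$x$-weights} of $u$ are the weights of its nonzero components. Let $\ini_x(u)$ be the component of lowest weight. Let the \emph{width} $w_x(u)$ be the highest weight minus the lowest. Since the ring is a domain,
\[
\ini_x(uv)=\ini_x(u)\ini_x(v),\qquad w_x(uv)=w_x(u)+w_x(v).
\]

\begin{proposition}\label{width}
Let $x=x_{i;t}$ and $z=x_{j;t'}$. The $x$-weights of $z$ are congruent to each other modulo $s_i$, and $w_x(z)=s_if^{\,t}_{ij;t'}$.
\end{proposition}

\begin{proof}
By Proposition \ref{separation}, $z=\xx_t^gF^{\,t}_{j;t'}(\hat y_{1;t},\dots,\hat y_{n;t})$ for some $g\in\ZZ^m$. A term $y^v$ of $F^{\,t}_{j;t'}$ gives the monomial $\xx_t^{g+\tilde B_tv}$, of weight $\ee_i^\top\Lambda_tg+s_iv_i$. These monomials are distinct, because $\tilde B_t$ has rank $n$ by \eqref{compatible}. The least value of $v_i$ is $0$ and the greatest is $f^{\,t}_{ij;t'}$.
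\end{proof}

For the rest of this section, fix a cluster variable $x=x_{k;r_0}$. Put $I=\{1,\dots,n\}\setminus\{k\}$, and let $T$ be the set of vertices joined to $r_0$ by an $I$-path. Thus $x=x_{k;r}$ for all $r\in T$, and each such $L_r$ is graded by $x$-weights. The following theorem is the core of the paper.

\begin{theorem}\label{reduction}
For every vertex $t$, there are $r\in T$ and $A\in\mathrm{GL}_m(\ZZ)$ such that
\begin{equation}\label{model}
\ini_x(x_{i;t})=\xx_r^{A\ee_i}\qquad(1\le i\le m).
\end{equation}
\end{theorem}

Before proving it, we draw two consequences of \eqref{model}.

\begin{lemma}\label{theta}
Assume \eqref{model}, and let $\theta\colon L_t\to L_r$ be the ring isomorphism $\xx_t^a\mapsto\xx_r^{Aa}$. Grade $L_t$ so that $\theta$ takes degrees to $x$-weights. Write $\low(u)$ for the lowest component of $u\in L_t$ in this grading.
\begin{itemize}
\item[(1)] For $0\ne u\in\Ucal$, we have $\ini_x(u)=\theta(\low(u))$.
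\item[(2)] The degree of $\xx_t^a$ is $(A^{-1}\ee_k)^\top\Lambda_ta$. In particular, $\hat y_{j;t}$ has degree $s_j(A^{-1})_{jk}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Both sides are multiplicative, and they agree on the variables $x_{i;t}$. So we may assume that $u$ is a polynomial in these variables. For $a\ge0$, the element $\xx_t^a$ is $\theta(\xx_t^a)$ plus components of higher weight. Hence $u$ is $\theta(\low(u))\neq0$ plus components of higher weight.

(2) By \eqref{compatible}, the bracket on $L_r$ adds weights. Comparing components of the lowest possible weight in $\{x_{i;t},x_{l;t}\}=(\Lambda_t)_{il}\,x_{i;t}x_{l;t}$ gives $A^\top\Lambda_rA=\Lambda_t$. So the degree of $\xx_t^a$ is $\ee_k^\top\Lambda_rAa=(A^{-1}\ee_k)^\top\Lambda_ta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
For $t=r_0$, take $r=r_0$ and the identity matrix. Assume \eqref{model} at $t$, and let $t'=\mu_jt$. Only the $j$th variable changes, and Lemma \ref{theta}\,(1) gives
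\[
\ini_x(x_{j;t'})=\theta\bigl(\low(E_{j;t})/x_{j;t}\bigr).
\]

\emph{Case 1: $(A^{-1})_{jk}\ne0$.} By Lemma \ref{theta}\,(2), the two terms of $E_{j;t}$ have different degrees. So $\low(E_{j;t})$ is a monomial, and it does not involve $x_{j;t}$. Then \eqref{model} holds at $t'$ with the same $r$. The $j$th column of $A$ is replaced by its negative plus an integer combination of the other columns.

\emph{Case 2: $(A^{-1})_{jk}=0$.} Now $E_{j;t}$ is homogeneous in $L_t$. For $l\in I$, the binomial $E_{l;r}$ is homogeneous in $L_r$ by \eqref{compatible}. So Lemma \ref{pole} applies in both rings, and we obtain the following.
\begin{itemize}
\item[(a)] $A_{li}\ge0$ for all $l\in I$ and all $i$, because $\xx_r^{A\ee_i}$ is a component of $x_{i;t}$ in $L_r$.
\item[(b)] $(A^{-1})_{jl}\ge0$ for all $l\in I$. Indeed, $x_{l;r}$ is $x$-homogeneous, so $\low(x_{l;r})=\xx_t^{A^{-1}\ee_l}$ by Lemma \ref{theta}\,(1).
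\item[(c)] $(A^{-1})_{jl}=0$ for all $l\notin I$. For $l=k$ this is our assumption, and for $l>n$ we have $A\ee_l=\ee_l$.
\end{itemize}
By (c), the $j$th row of the identity $A^{-1}A=I_m$ reads
\[
\ee_j^\top=\sum_{l\in I}(A^{-1})_{jl}\cdot(\text{$l$th row of }A).
\]
By (a) and (b), the right side is a nonnegative integer combination of nonzero nonnegative integer vectors. Hence there is an index $l\in I$ such that
\begin{equation}\label{rows}
\text{the $l$th row of $A$ is $\ee_j^\top$,\quad and the $j$th row of $A^{-1}$ is $\ee_l^\top$.}
\end{equation}
Let $L_t^\circ$ and $L_r^\circ$ be the Laurent subrings that omit $x_{j;t}$ and $x_{l;r}$, respectively. By \eqref{rows}, we have $\theta(L_t^\circ)=L_r^\circ$, and $\theta(x_{j;t})$ is $x_{l;r}$ times a monomial of $L_r^\circ$.

Put $r'=\mu_lr\in T$. Lemma \ref{pole} in $L_r$, applied to $\ini_x(x_{j;t'})=\theta(E_{j;t}/x_{j;t})$, shows that $E_{l;r}$ divides $\theta(E_{j;t})$. Lemma \ref{pole} in $L_t$, applied to $\low(x_{l;r'})=\theta^{-1}(E_{l;r}/x_{l;r})$, shows that $E_{j;t}$ divides $\theta^{-1}(E_{l;r})$. So $\theta(E_{j;t})$ and $E_{l;r}$ differ by a unit of $L_r^\circ$. This unit is a monomial, since all their coefficients are $1$.

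Therefore $\ini_x(x_{j;t'})$ is $x_{l;r'}$ times a monomial of $L_r^\circ$. For $i\ne j$, the element $\ini_x(x_{i;t'})=\theta(x_{i;t})$ is a monomial of $L_r^\circ$. Thus \eqref{model} holds for $t'$ and $r'$, with a matrix $A'$ that agrees with $A$ outside the $j$th column and whose $l$th row is again $\ee_j^\top$. Expanding along this row gives $\det A'=\det A$.
\end{proof}

\begin{corollary}\label{consequences}
Let $z$ be a cluster variable, and let $\lambda_-$ and $\lambda_+$ be its lowest and highest $x$-weights.
\begin{itemize}
\item[(1)] The components of $z$ of weights $\lambda_-$ and $\lambda_+$ are monomials at vertices $r_-$ and $r_+$ of $T$.
\item[(2)] If $w_x(z)=0$, then $z\in\xx_r$ for some $r\in T$.
\item[(3)] Both $-\lambda_-$ and $-\lambda_+$ are $z$-weights of $x$, and $w_x(z)=w_z(x)$.
\end{itemize}
\end{corollary}

\begin{proof}
Passing to the opposite pattern negates all weights, so in (1) and (3) it suffices to treat $\lambda_-$. Then (1) is part of Theorem \ref{reduction}, and (2) follows from (1) and Lemma \ref{monomial}.

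For (3), let $z=x_{j;t}$, take $r$ and $A$ as in \eqref{model}, and put $a=A^{-1}\ee_k$. By Lemma \ref{theta}, we have $\low(x)=\xx_t^a$ and $\lambda_-=a^\top\Lambda_t\ee_j$. So $\xx_t^a$ is a term of the expansion of $x$ at $t$, and its $z$-weight is $\ee_j^\top\Lambda_ta=-\lambda_-$. Together with the same statement for $\lambda_+$, this gives $w_x(z)\le w_z(x)$. Interchanging $x$ and $z$ gives equality.
\end{proof}

\begin{example}
Take $B=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ and $S=I_2$, with principal coefficients. The $x_1$-weight of a monomial at $t_0$ is its exponent of $y_1$. With $x_2'=(x_1y_2+1)/x_2$, the cluster variable
\[
z=\frac{x_2+y_1+x_1y_1y_2}{x_1x_2}=\frac1{x_1}+\frac{y_1x_2'}{x_1}
\]
has width $1$. Its two components are monomials at $\mu_2t_0$. Multiplying by $x_1$ gives the exchange relation $x_1z=1+y_1x_2'$.
\end{example}

\section{Compatibility degree and its properties}

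\subsection{Symmetry, duality, embedding and compatibility}
We first prove the compatibility property in a sharper form. It contains the results of \cite{CL20} on pairwise compatible sets and on connectedness.

\begin{proposition}\label{flag}
Let $X$ be a set of cluster variables such that $w_u(v)=0$ for all $u,v\in X$. Let $t$ be any vertex, and put $J=\{j\le n\mid x_{j;t}\notin X\}$. Then $X\subset\xx_{t'}$ for some $t'$ joined to $t$ by a $J$-path.
\end{proposition}

\begin{proof}
We use induction on $n$. We may assume that $X\ne\emptyset$, so that $n\geq1$. If $X\cap\xx_t=\emptyset$, then every path is a $J$-path, and we may replace $t$ by a vertex whose cluster meets $X$. So let $x\in X\cap\xx_t$, and freeze $x$ at $t$. By Corollary \ref{consequences}\,(2), every element of $X\setminus\{x\}$ is a cluster variable of the resulting Poisson pattern of rank $n-1$. The bracket is unchanged, and so are the widths. Apply the induction hypothesis to $X\setminus\{x\}$.
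\end{proof}

\begin{corollary}\label{two}
The only clusters containing $\xx_t\setminus\{x_{k;t}\}$ are $\xx_t$ and $\xx_{\mu_kt}$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{flag} to such a cluster $X$. Here $J\subset\{k\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)--(6)]
By Lemma \ref{coeff}, the coincidences among labeled cluster variables are the same for all coefficients. So we may take principal coefficients at $t_0$, which give a Poisson pattern.

(1) By Proposition \ref{width}, $(x\parallel z)=w_x(z)/s_i$. The cluster variable $x_{i;\mu_it}$ has $x$-width $s_i$. So $s_i$ is the least positive $x$-width of a cluster variable, and it depends only on $x$.

(2) This is the equality $w_x(z)=w_z(x)$ of Corollary \ref{consequences}\,(3).

(3) We have $-B_t^\top=SB_tS^{-1}$. Matrix mutation and the rules \eqref{crec} and \eqref{frec} are preserved when the exchange matrix and the matrices of $c$- and $f$-vectors are all conjugated by $S$. The initial values are fixed by this conjugation. Hence $(z^\vee\parallel x^\vee)=s_js_i^{-1}(z\parallel x)$, which equals $(x\parallel z)$ by (2).

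(4) The embedding is obtained by freezing the initial variables with indices outside $J$. This changes neither the widths nor the numbers $s_i$ with $i\in J$.

(5) The variables of a cluster are homogeneous with respect to each other, so their degrees vanish. The converse is Proposition \ref{flag}.

(6) By (2) and (5), the $j$th column vanishes if and only if $\xx_t\cup\{z\}$ is contained in a cluster. Clusters have $n$ elements, so this means that $z\in\xx_t$. For the $i$th row, use $\xx_{t'}\cup\{x\}$ in the same way.
\end{proof}

\subsection{Classical compatibility degree}
Let $\Phi$ be a finite root system with simple roots $\alpha_1,\dots,\alpha_n$ and Cartan matrix $(C_{ij})$. Let $I_+\sqcup I_-$ be a bipartition of its Dynkin diagram. The associated cluster algebra has $b_{ij}=-\varepsilon C_{ij}$ for $i\in I_\varepsilon$ and $j\ne i$. We identify $\alpha_i$ with $\ee_i$.

Let $\Phi_{\ge-1}$ consist of the positive roots and the negative simple roots. The involution $\tau_\varepsilon$ of $\Phi_{\ge-1}$ fixes $-\alpha_i$ for $i\in I_{-\varepsilon}$. On all other elements it acts by the product of the simple reflections indexed by $I_\varepsilon$. The \emph{classical compatibility degree} \cite{FZ03a} is the $\tau_\pm$-invariant function on pairs of elements of $\Phi_{\ge-1}$ such that $(-\alpha_i\parallel\beta)_{\rm cl}=[\beta_i]_+$. We quote two facts.
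\begin{itemize}
\item[(C1)] Each element of $\Phi_{\ge-1}$ has the form $(\tau_-\tau_+)^p(-\alpha_j)$ with $p\ge0$ \cite[Proposition 2.5]{FZ03a}.
\item[(C2)] Taking $d$-vectors with respect to $t_0$ identifies the cluster variables with $\Phi_{\ge-1}$. The clusters correspond to the maximal subsets on which $(\cdot\parallel\cdot)_{\rm cl}$ vanishes \cite[Theorems 1.9 and 1.12]{FZ03b}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main} (7)]
By (C1), it suffices to show that $(\cdot\parallel\cdot)$ is $\tau_\pm$-invariant, and that $\ff=[\dd]_+$ for every cluster variable with respect to $t_0$. By Lemma \ref{coeff}, we may take trivial coefficients.

\emph{Invariance.} The product $\mu_\varepsilon$ of the commuting mutations $\mu_i$, $i\in I_\varepsilon$, takes $B$ to $-B$. The matrices $B$ and $-B$ give the same exchange relations. They also give the same $f$-vectors, by Proposition \ref{width} applied to a Poisson pattern and its opposite. So the field automorphism $\sigma_\varepsilon\colon x_{i;t_0}\mapsto x_{i;\mu_\varepsilon t_0}$ sends $x_{i;\mu t_0}$ to $x_{i;\mu\mu_\varepsilon t_0}$ for every mutation sequence $\mu$, and it preserves $(\cdot\parallel\cdot)$.

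Both $\sigma_\varepsilon$ and $\tau_\varepsilon$ permute the clusters, and they agree on the initial cluster variables. By Corollary \ref{two}, agreement on one cluster implies agreement on its neighbors. Hence $\sigma_\varepsilon=\tau_\varepsilon$.

\emph{The equality $\ff=[\dd]_+$.} We compute along the bipartite belt, as in \cite[Section 10]{FZ07}. Let $t_1=\mu_-t_0$, $t_2=\mu_+t_1$, $t_3=\mu_-t_2$, and so on. Since $x_{j;t_{2p}}=(\sigma_-\sigma_+)^p(x_{j;t_0})$, every cluster variable occurs along this path by (C1).

Let $j$ be an index that is mutated between $t_p$ and $t_{p+1}$, and write $\cc_j(p),\dd_j(p),\ff_j(p)$ for its vectors at $t_p$. The $j$th column of $B_{t_p}$ is nonnegative and the $j$th row is nonpositive. With $a_{ij}=|b_{ij}|$, the rules \eqref{crec}--\eqref{frec} become
\begin{align*}
\cc_j(p+2)&=-\cc_j(p)-\sum_ia_{ij}[-\cc_i(p+1)]_+,\\
\dd_j(p+2)&=-\dd_j(p)+\Bigl[\sum_ia_{ij}\dd_i(p+1)\Bigr]_+,\\
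\ff_j(p+2)&=-\ff_j(p)+\max\Bigl([\cc_j(p)]_++\sum_ia_{ij}\ff_i(p+1),\ [-\cc_j(p)]_+\Bigr).
\end{align*}
If a $d$-vector has a negative $l$th entry, then it is $-\alpha_l$. By (C2), the other $d$-vectors of its cluster then have $l$th entry $0$. So the bracket in the second line equals $\sum_ia_{ij}[\dd_i(p+1)]_+$. For $p=0,1$ we have $\cc_j(p)=\ee_j=-\dd_j(p)$ and $\ff_j(p)=\mathbf0$. The first two lines now give $\cc_j(p)=-\dd_j(p)$ for all $p$. By induction, the third line gives
\[
\ff_j(p+2)=\max\Bigl(-\dd_j(p)+\sum_ia_{ij}[\dd_i(p+1)]_+,\ \mathbf0\Bigr)=[\dd_j(p+2)]_+.\qedhere
\]
\end{proof}

\section{Exchangeability property}

When both degrees equal $1$, the product $xz$ splits into two homogeneous components. They play the role of the middle terms of the two exchange triangles.

\begin{proof}[Proof of Theorem \ref{exchange}]
By Lemma \ref{coeff}, we may work in a Poisson pattern. If $x$ and $z$ are exchangeable, then $x=x_{k;t}$ and $z=x_{k;\mu_kt}$ for some $k$ and $t$, by Corollary \ref{two}. So both degrees are $1$.

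Conversely, assume that both degrees are $1$, and put $s=w_x(z)=w_z(x)$. By Proposition \ref{width}, we have $z=z_-+z_+$, with components of $x$-weights $\lambda$ and $\lambda+s$. Likewise $x=x_-+x_+$, where the $z$-weights are $-\lambda-s$ and $-\lambda$ by Corollary \ref{consequences}\,(3). Computing $\{x,z\}=xD_xz=-zD_zx$ in both ways gives
\[
\lambda xz+s\,xz_+=\lambda xz+s\,zx_-.
\]
Hence
\[
M_+:=xz_+=zx_-,\qquad M_-:=xz_-=zx_+,\qquad xz=M_-+M_+.
\]
In particular, $M_-$ and $M_+$ are $z$-homogeneous.

\emph{Step 1: each $M_\pm$ is a product of cluster variables and a frozen Laurent monomial.} Write $x=x_{k;r_0}$. By Corollary \ref{consequences}\,(1), $z_\pm$ is a monomial at a vertex $r_\pm$ with $x_{k;r_\pm}=x$. Its exponents at the indices $l\le n$ with $l\ne k$ are nonnegative, by Lemma \ref{pole}. Suppose that $x^{-d}$, with $d>0$, occurs in the expansion of $z$ at $r_\pm$. By Lemma \ref{pole} with the zero grading, its coefficient is a nonzero multiple of $E_{k;r_\pm}^d$, which has $x$-width $ds$. Since $w_x(z)=s$, we get $d=1$. So $M_\pm=xz_\pm$ has nonnegative exponents at all indices $\le n$. Let $X_\pm\subset\xx_{r_\pm}$ be the set of cluster variables that occur in it.

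\emph{Step 2: the set $\{x\}\cup X_-\cup X_+$ is contained in a cluster.} Widths are additive and $w_z(M_\pm)=0$. So $w_u(z)=w_z(u)=0$ for all $u\in X_\pm$, and in particular $x\notin X_\pm$. Let $u\in X_-$. Then all terms of the expansion of $z$ at $r_-$ have the same $u$-weight. Since $z_+$ is a sum of some of these terms, $M_+=xz_+$ is $u$-homogeneous. By additivity, $w_u(v)=0$ for all $v\in X_+$. Moreover, each of the sets $\{x\}\cup X_\pm$ lies in a cluster. Proposition \ref{flag} therefore gives a cluster $\xx_t$ containing $X_-$, $X_+$ and $x$, say $x=x_{l;t}$.

\emph{Step 3: $z=x_{l;\mu_lt}$.} The expansion of $z$ at $t$ is $(M_-+M_+)/x$, where $M_\pm$ are monomials that do not involve $x$. By Lemma \ref{pole}, we have $M_-+M_+=qE_{l;t}$ for some $q\in L_t$. Both $M_-+M_+$ and $E_{l;t}$ have $x$-width $s$, so $q$ is $x$-homogeneous. Taking lowest components gives $M_-=q\ini_x(E_{l;t})$. Thus $q$ is a monomial at $t$ that does not involve $x$, and $z=q\,x_{l;\mu_lt}$ is a monomial at $\mu_lt$. By Lemma \ref{monomial}, $z\in\xx_{\mu_lt}$. Finally, $z\notin\xx_t$ because $w_x(z)\ne0$. Hence $z=x_{l;\mu_lt}$.
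\end{proof}

\end{document}
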